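\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thmx}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Ho}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\left\{#1\right\}}

\begin{document}

\title[First Integrals in Poisson Geometry]{First Integrals in Poisson Geometry:\\
A Short Proof of Local Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fernandes's local stability theorem for compact
symplectic leaves. Both of its conclusions are read off from one first
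integral, whose values are subsets of a transversal.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a compact symplectic leaf of a Poisson manifold $M$, and ask
whether a leaf that passes close to $S$ has to remain close to $S$. For a
regular foliation, Reeb \cite{Reeb} showed that it does if the holonomy of $S$
is finite. In a Poisson manifold the leaves can also escape within a single
transversal, so one has to assume stability in the transverse direction as
well. Fernandes \cite[\S3.3]{Fernandes:1} introduced the reduced Poisson
holonomy of $S$ and proved the following result, which we state with an
explicit bound on the fibers.

\begin{thmx}
Suppose that the compact symplectic leaf $S$ is transversely stable and that
its reduced Poisson holonomy group has finite order $k$. Then every
neighborhood of $S$ contains an open neighborhood $V$ of $S$ which all
hamiltonian automorphisms preserve. Every symplectic leaf in $V$ is a locally
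trivial bundle over $S$, and its fiber consists of at most $k$ leaves of the
transverse Poisson structure.
\end{thmx}

The proof in \cite{Fernandes:1}, carried over to Lie algebroids in
\cite{Fernandes:2}, has three stages. The reduced holonomy is first shown to
be homotopy invariant. Next, assuming it trivial, one sweeps a small transverse
neighborhood along all cotangent paths in $S$, which are controlled by means of
generators of $\pi_1(S)$ and a bound on lengths. The general case is then
reduced to this one by lifting the Poisson structure to a finite cover.

We dispense with all three stages. Write $\ell(y)$ for the transverse leaf
through a point $y$ of a transversal $N$, and let $g_1,\dots,g_k$ represent the
reduced holonomy. One expects the symplectic leaf of $M$ through $y$ to meet
$N$ in the set
\[ f(y)=\ell(g_1y)\cup\dots\cup\ell(g_ky). \]
We treat $f$ as a \emph{function} of $y$. Its germ is holonomy invariant, so it
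extends to a function $F$ on a tube around $S$ which is constant along the
leaves. The set $F(u)$ is small when $u$ is close to $S$, and it is not small
when $u$ is on the boundary of the tube. Hence nearby leaves cannot reach that
boundary. Since $y\in f(y)$, the value of $F$ on such a leaf contains its whole
intersection with $N$, and this gives the finiteness of the fiber. Beyond the
definitions, we use only textbook properties of symplectic leaves and of
ordinary differential equations.

The ingredients have a long history. Extending a holonomy invariant function to
a first integral is a classical device, used by Mattei and Moussu
\cite{Mattei} for holomorphic foliations and by Sc\'ardua and Seade
\cite{Scardua} for Bott--Morse foliations. Trapping by a first integral is the
argument of Lagrange and Dirichlet, and local triviality is obtained by
Ehresmann's method \cite{Ehresmann}. The action of holonomy on the transverse
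leaf space is due to Dazord \cite{Dazord}, and the connection we use is taken
from \cite{Fernandes:1}. What we add is the choice of the set-valued function
$f$, which handles finite holonomy directly and yields both conclusions.

Earlier stability theorems for singular foliations were proved by Dazord
\cite{Dazord} and Pi\k{a}tkowski \cite{Piatkowski}. We know these two works
only through later accounts, so our comparison of proofs is with
\cite{Fernandes:1,Fernandes:2}. Recently de Melo, Ribeiro dos Santos and
Struchiner \cite{deMelo} obtained stronger conclusions for singular riemannian
foliations, from a semi-local model specific to that setting.

\tableofcontents

\section{Holonomy of a Compact Leaf}

This section fixes notation and recalls what the hypotheses mean. Paths are
piecewise smooth, and a \emph{leaf path} is a path in $M$ whose image lies in
one symplectic leaf.

\subsection{Transverse Leaves}
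Let $\#:T^*M\to TM$ be contraction with the Poisson tensor. Identify a tubular
neighborhood $p:E\to S$ with the open unit disk bundle of some norm $|\cdot|$
on the normal bundle. We write $E_x=p^{-1}(x)$, and for $0<\eps<1$ we denote by
$K_\eps$ the compact tube $\set{|u|\le\eps}$. If $E$ is small enough, then
\begin{equation}
\label{eq:splitting}
T_uE=\Ho_u\oplus T_uE_x,\qquad \Ho_u=\#(T_uE_x)^0,\qquad x=p(u).
\end{equation}
Indeed, $\#$ maps the annihilator $(T_xE_x)^0$ isomorphically onto $T_xS$, so
$p_*\circ\#$ is invertible on $(T_uE_x)^0$ for all $u$ near $S$. Each fiber
therefore carries a transverse Poisson structure, whose symplectic leaves we
call \emph{transverse leaves}. We use two standard facts (see \cite{Weinstein}
and \cite[Chs.~4--5]{Crainic}):
\begin{enumerate}
\item[a)] The symplectic leaves of a Poisson manifold are the orbits of its
group of hamiltonian automorphisms. A smooth map with image in a leaf is smooth
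as a map into that leaf.
\item[b)] The transverse leaves in $E_x$ are the connected components of the
submanifolds $L\cap E_x\subset L$, where $L$ runs over the symplectic leaves of
$M$.
\end{enumerate}
In particular, a leaf path contained in $E_x$ stays in one transverse leaf.

Fix $x_0\in S$, put $N=E_{x_0}$, and let $\ell(y)\subset N$ be the transverse
leaf through $y\in N$. The leaf $S$ is \emph{transversely stable} if $x_0$ has
a basis of neighborhoods in $N$ which are preserved by the hamiltonian
automorphisms of $N$. Passing to interiors, we may take these neighborhoods
open. By a), they are unions of transverse leaves.

\subsection{Reduced Holonomy}
By (\ref{eq:splitting}), $\Ho$ is an Ehresmann connection on $E$ for which $S$
is horizontal. Lifting a path $\gamma$ in $S$ from $x$ to $x'$ gives the
\emph{transport} $\tau_\gamma$. It is a diffeomorphism from a neighborhood of
$x$ in $E_x$ onto a neighborhood of $x'$ in $E_{x'}$, and $\tau_\gamma(x)=x'$.
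Because $\Ho$ is tangent to the symplectic leaves, horizontal paths are leaf
paths. The germs at $x_0$ of the transports along loops based at $x_0$ form a
group $G$.

In the language of \cite{Fernandes:1}, $\tau_\gamma$ is the Poisson holonomy of
the cotangent loop over $\gamma$ whose covectors annihilate the fibers of $p$.
The \emph{reduced Poisson holonomy group} consists of the classes of these
germs modulo germs of hamiltonian automorphisms of $N$. If it has order $k$,
there are $g_1=\mathrm{id},g_2,\dots,g_k\in G$ such that every element of $G$
is of the form $\phi\circ g_a$ with $\phi$ hamiltonian. As
$\ell\circ\phi=\ell$, we get an equality of sets of germs at $x_0$:
\begin{equation}
\label{eq:finite}
\set{\ell\circ g: g\in G}=\set{\ell\circ g_1,\dots,\ell\circ g_k}.
\end{equation}
Nothing else about reduced holonomy will be needed.

\section{First Integrals and Stability}

\subsection{First Integrals}
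We shall need first integrals with no regularity at all.

\begin{defn}
A \textsc{first integral} on a subset $A\subset E$ is a map from $A$ to an
arbitrary set which is constant along every leaf path contained in $A$.
\end{defn}

This is a local condition on $A$, and $\ell$ is a first integral on $N$. If a
smooth map $r$ moves each point within its symplectic leaf, then it takes leaf
paths to leaf paths. So for any first integral $f$, the composite $f\circ r$ is
a first integral on the set where it is defined.

Given a chart $\Omega\simeq\Rr^n$ of $S$ and a point $x\in\Omega$, let
$\rho_x(u)\in E_x$ be the transport of $u$ along the straight segment from
$p(u)$ to $x$. By smooth dependence of solutions of o.d.e.'s on their data,
$\rho_x$ is defined and smooth on an open neighborhood of $\Omega$ in $E$.

\begin{lem}
\label{lem:unique}
If two first integrals, defined near $x\in S$ in $E$, agree near $x$ in $E_x$,
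then they agree near $x$ in $E$.
\end{lem}

\begin{proof}
Let $O$ be an open neighborhood of $x$ such that both are defined on $O$ and
agree on $O\cap E_x$. The horizontal path from $u$ to $\rho_x(u)$ depends
continuously on $u$ and is constant for $u=x$. For $u$ near $x$ it thus lies in
$O$, and both functions are constant along it.
\end{proof}

Choose finitely many closed coordinate balls $D_i\subset S$ whose interiors
cover $S$, and a path $\gamma_i$ from the center $x_i$ of $D_i$ to $x_0$. We
take $x_1=x_0$ and $\gamma_1$ constant. The smooth map
\[ r_i=\tau_{\gamma_i}\circ\rho_{x_i} \]
sends an open neighborhood of $D_i$ in $E$ to $N$. On each fiber $E_x$ it is
the transport along a path from $x$ to $x_0$. In particular, $r_i(u)=x_0$
exactly when $u\in S$. Also, $r_1$ is the identity on $N$.

\begin{prop}
\label{prop:extension}
Let $f$ be a first integral on an open neighborhood of $x_0$ in $N$, such that
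$f\circ g=f$ as germs at $x_0$ for each $g\in G$. For small $\delta>0$, the
formula
\[ F(u)=f(r_i(u)),\qquad\text{if } p(u)\in D_i, \]
defines a first integral on $K_\delta$, and $F=f$ on $K_\delta\cap N$.
\end{prop}

\begin{proof}
Each $f\circ r_i$ is a first integral on a neighborhood of $D_i$ in $E$. Let
$x\in D_i\cap D_j$. On $E_x$ the maps $r_i$ and $r_j$ are transports along two
paths with the same ends, so $r_i=g\circ r_j$ near $x$ in $E_x$, for some
$g\in G$. Hence $f\circ r_i=f\circ r_j$ near $x$ in $E_x$ and, by lemma
\ref{lem:unique}, near $x$ in $E$. This equality therefore holds on a
neighborhood of $D_i\cap D_j$ in $E$.

A neighborhood of a compact set $D\subset S$ contains
$K_\delta\cap p^{-1}(D)$ for all small $\delta$. Applying this to the finitely
many sets $D_i\cap D_j$, including those with $i=j$, we see that $F$ is well
defined. It is a first integral because it is one locally, and taking $i=1$
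gives $F=f$ on $K_\delta\cap N$.
\end{proof}

\subsection{Stability}
We can now prove the result stated in the introduction.

\begin{thm}
\label{thm:stability}
(Local Stability) Let $S$ be compact and transversely stable, with reduced
Poisson holonomy group of finite order $k$. Every neighborhood of $S$ contains
an open neighborhood $V$ of $S$ which all hamiltonian automorphisms preserve.
For each symplectic leaf $L\subset V$, the map $p:L\to S$ is a locally trivial
bundle whose fiber $L\cap N$ is a union of at most $k$ transverse leaves.
\end{thm}

\begin{proof}
Represent the germs $g_1=\mathrm{id},\dots,g_k$ by transports defined on a
common open neighborhood of $x_0$ in $N$, and define there
\[ f(y)=\ell(g_1y)\cup\dots\cup\ell(g_ky)\subset N. \]
This is a first integral, since each $\ell\circ g_a$ is. Composition on the
right with an element of $G$ permutes the finite set (\ref{eq:finite}), so it
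fixes the germ of $f$. Proposition \ref{prop:extension} now gives a first
integral $F$ on some $K_\delta$.

\emph{The neighborhood.} Take $0<\eps\le\delta$ so small that $K_\eps$ lies in
the given neighborhood of $S$. The set
\[ C=\bigcup_i r_i\bigl(\set{u: |u|=\eps,\ p(u)\in D_i}\bigr)\subset N \]
is compact and does not contain $x_0$. By transverse stability, $x_0$ has an
open neighborhood $U\subset N\setminus C$ which is a union of transverse
leaves. Put
\[ V=\set{u\in K_\eps: F(u)\subset U}. \]
A point $u\in K_\eps$ over $D_i$ belongs to $V$ exactly when
$g_a(r_i(u))\in U$ for $a=1,\dots,k$. The condition for $a=1$ rules out
$|u|=\eps$. It follows that $V$ is an open subset of $\set{|u|<\eps}$ which
contains $S$.

Let $c$ be a leaf path starting in $V$, and suppose that it leaves
$\set{|u|<\eps}$, for the first time at $t_0$. Since $K_\eps$ is closed in $M$,
it contains $c([0,t_0])$. Then $F(c(t_0))=F(c(0))$, so $c(t_0)\in V$, a
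contradiction. Thus $c$ stays in $K_\eps$, the function $F$ is constant along
it, and $c$ stays in $V$. So $V$ is a union of symplectic leaves, and
hamiltonian automorphisms preserve it.

\emph{The leaves.} Let $L\subset V$ be a symplectic leaf. The distribution
$\Ho$ restricts to a smooth connection for the submersion $p:L\to S$. A
horizontal lift starting in $L$ stays in $L$, hence in the compact set
$K_\eps$, so it exists over the whole of its base path. Therefore $p(L)=S$.
Moreover, over a chart $\Omega\simeq\Rr^n$ containing $x$, the map
\[ (p,\rho_x):L\cap p^{-1}(\Omega)\longrightarrow\Omega\times(L\cap E_x) \]
is a diffeomorphism, whose inverse is transport along the reversed segments.
Thus $L$ is a locally trivial bundle over $S$.

Finally, fix $y_0\in L\cap N$. Since $F$ is constant on $L$, every
$y\in L\cap N$ satisfies $y\in f(y)=f(y_0)$. Conversely $f(y_0)\subset L\cap N$,
because transport preserves $L$. Hence
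\[ L\cap N=\ell(g_1y_0)\cup\dots\cup\ell(g_ky_0). \qedhere \]
\end{proof}

\begin{rem}
The Poisson tensor served only to provide a connection tangent to the leaves.
Such a connection exists near a compact leaf of any singular foliation
\cite[Prop.~2.21]{Laurent}. The same proof applies there, with
(\ref{eq:finite}) as the finiteness hypothesis and with unions of leaves in
place of invariant sets.
\end{rem}

Condition (\ref{eq:finite}) says that $G$ acts through a finite group on the
germ of the transverse leaf space, which is Dazord's point of view (see
\cite[\S3.3]{Fernandes:1}). It is strictly weaker than finiteness of the
reduced Poisson holonomy.

\begin{ex}
On $\Rr^3=\mathfrak{so}(3)^*$, multiply the linear Poisson tensor by the
Casimir $|y|^2$. The leaves are the origin and the spheres centered at it.
Rotations are Poisson automorphisms, while every hamiltonian germ at $0$ has
the identity as its derivative. Let $M=(\Rr^2\times\Rr^3)/\Zz^2$, where $\Zz^2$
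acts on the symplectic plane by translations, and both generators act on
$\Rr^3$ by the same rotation of infinite order. The leaf
$S=(\Rr^2/\Zz^2)\times\set{0}$ is transversely stable and has infinite reduced
Poisson holonomy. However, (\ref{eq:finite}) holds with $k=1$, so the proof of
theorem \ref{thm:stability} still applies.
\end{ex}

\end{document}
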